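\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Fut}{Fut}
\DeclareMathOperator{\QM}{QM}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dv}{div}
\newcommand{\IA}{\mathbb A}
\newcommand{\IK}{\mathbb K}
\newcommand{\IN}{\mathbb N}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\IT}{\mathbb T}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\CF}{\mathcal F}
\newcommand{\CI}{\mathcal I}
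\newcommand{\CJ}{\mathcal J}
\newcommand{\CO}{\mathcal O}
\newcommand{\CR}{\mathcal R}
\newcommand{\CX}{\mathcal X}
\newcommand{\BD}{\mathbf D}
\newcommand{\BJ}{\mathbf J}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\D}{\Delta}
\newcommand{\lam}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\seq}{\subseteq}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Polystability of log Fano cones]{Polystability of log Fano cone singularities without higher rank finite generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L.~Wang proved that a log Fano cone with $\delta_\IT\ge1$ which is polystable for special test configurations is polystable for normal test configurations, and is even reduced uniformly Ding-stable. We give short proofs of both statements. The first needs only log resolutions and a dimension count. In the second, the summation formula for multiplier ideals replaces the theory of higher rank finite generation.
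\end{abstract}

\maketitle

\section{Introduction}

By the stable degeneration theorem \cite{Li18,Blu18,LX18,Xu20,XZ21,XZ25}, the minimizer of the normalized volume degenerates any klt singularity to a K-semistable log Fano cone. A second degeneration \cite{LWX21} leads to a cone which is K-polystable for special test configurations. One wants to know that such a cone remains polystable when all normal test configurations are allowed.

For Fano varieties, Li and Xu \cite{LX14} settled the analogous question with the minimal model program (MMP). For cones, Liu and Wu \cite{LW24} treated semistability, and Wang \cite{Wan25} treated polystability by means of the finite generation theory of \cite{LXZ22,XZ25}. We reprove Wang's two main theorems without that theory.

\begin{thm}[{\cite[Theorem 1.1 and Corollary 1.5]{Wan25}}]\label{thm:A}
Suppose that the log Fano cone $(X,\D,\xi_0)$ has $\delta_\IT\ge1$ and is Ding-polystable for special test configurations. Then
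\begin{enumerate}
\item it is Ding-polystable for normal test configurations;
\item it is K-polystable for normal test configurations.
\end{enumerate}
\end{thm}

In (1), a test configuration with vanishing Ding invariant is a product if its central fiber is reduced, and otherwise becomes one after a normalized base change. The base change is not mentioned in \cite{Wan25}, but it cannot be omitted (Remark \ref{rmk:base}).

\begin{thm}[{\cite[Theorem 1.4]{Wan25}}]\label{thm:B}
Under the same hypotheses, $(X,\D,\xi_0)$ is reduced uniformly Ding-stable for filtrations.
\end{thm}

\begin{cor}[{\cite[Corollary 1.5]{Wan25}}]\label{cor:all}
For a log Fano cone with $\delta_\IT\ge1$, the following nine conditions agree: K-polystability, Ding-polystability, reduced uniform K-stability and reduced uniform Ding-stability, each for special or for normal test configurations, and reduced uniform Ding-stability for filtrations.
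\end{cor}

The proof of Theorem \ref{thm:A} starts as Wang's does. If the Ding invariant vanishes, strict monotonicity of the $S$-invariant identifies the filtration of the test configuration with a valuation $v$ computing its log canonical threshold. Wang takes $v$ from \cite{Xu20}, constructs a special complement, and uses \cite{XZ25} to perturb $v$ to a Koll\'ar component. We take $v$ on a log resolution and apply strict monotonicity a second time. This shows that the given test configuration is already special, up to base change. No MMP is involved. The second application is modeled on the uniqueness statement \cite[Proposition 4.8]{BJ20} of Blum and Jonsson.

In Theorem \ref{thm:B}, a destabilizing sequence converges to a valuation which may have higher rational rank. To replace it by a divisorial one, we need $S$ to be linear on a cone containing it. This follows if line segments in the cone are geodesics of filtrations, which is proved in \cite[Corollary 4.10]{XZ25} by degenerating Koll\'ar models; see \cite{Che25} for an approach through extended Rees algebras. Our main new step, Theorem \ref{thm:linear}, obtains it directly from the summation formula for multiplier ideals. The idea of applying that formula to a geodesic comes from \cite{XZ21}, where it bounds the log canonical threshold.

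The remaining steps adapt known ideas. These are uniform approximation by multiplier ideals \cite{ELS03,BJ20}, generic limits \cite{dFM09,Blu18,BJ20} (see \cite{Kim26} for cones), compactness through bounded complements \cite{Xu20,BLX22,XZ20}, and complements containing a prescribed divisor \cite{LXZ22}. The substantial results quoted for Theorem \ref{thm:B} are subadditivity \cite{Tak13}, extraction of a divisor \cite{BCHM10} and boundedness of complements \cite{Bir19}. We use no result of \cite{Wan25}. In particular, its intermediate Theorem 1.3 on Koll\'ar valuations is neither needed nor reproved.

Section \ref{sec:prelim} fixes notation and proves strict monotonicity. The two parts of Theorem \ref{thm:A} are proved in Sections \ref{sec:poly} and \ref{sec:fut}. Section \ref{sec:unif} contains the proofs of Theorem \ref{thm:B} and Corollary \ref{cor:all}. The appendix verifies the summation formula in the presence of a boundary.

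\section{Preliminaries}\label{sec:prelim}

The ground field $k$ is algebraically closed of characteristic zero. Let $x\in(X=\Spec R,\D)$ be an $n$-dimensional klt singularity with maximal ideal $\fm$, and write $A=A_{X,\D}$. Log resolutions $(Y,E=\sum E_j)$ are projective over $X$, and $E$ contains the exceptional divisors and the transforms of all data being resolved. For a valuation $u$ centered on $X$,
\begin{equation}\label{eq:A}
A(u)\ge\sum_j u(E_j)A(E_j),
\end{equation}
with equality exactly when $u\in\QM(Y,E)$, and $A(u)$ is the supremum of the right side over all $(Y,E)$ \cite[\S5]{JM12}.

\subsection{Log Fano cone singularities}
Let $\IT$ be a torus with weight lattice $M$ and coweight lattice $N$, acting effectively on $(X,\D)$ with $x$ in every orbit closure. Then $R=\bigoplus_{\alpha\in M}R_\alpha$ with $R_0=k$. The Reeb cone consists of the $\xi\in N_\IR$ that are positive on all nonzero weights of $R$. The words \emph{invariant} and \emph{homogeneous} refer to $\IT$. By equivariant resolution, the log canonical threshold of an invariant $\fm$-primary ideal is computed by an invariant divisorial valuation.

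Let $\Val$ be the set of invariant valuations $v$ centered at $x$ with $A(v)<\infty$. A Reeb vector $\xi$ defines the \emph{toric} valuation $\wt_\xi\in\Val$, which equals $\la\alpha,\xi\ra$ on $R_\alpha\setminus0$. An element of $\Val$ is toric if and only if it is constant on each $R_\alpha\setminus0$. The function $A(\xi):=A(\wt_\xi)$ extends linearly to $N_\IR$ \cite{LX18,LW24}.

A log Fano cone $(X,\D,\xi_0)$ is given by a Reeb vector $\xi_0$. None of the stability conditions changes when $\xi_0$ is rescaled, so we assume $A(\xi_0)=1$. Put $\deg f=\la\alpha,\xi_0\ra$ for $f\in R_\alpha\setminus0$, and define $R_{<m}$ and $R_{\ge m}$ accordingly. Then $\dim R_{<m}\sim Vm^n$ for some $V>0$.

\subsection{Filtrations}
A \emph{filtration} always means an invariant linearly bounded $\fm$-filtration \cite{BLQ24}. This is a decreasing, left continuous, multiplicative family $(\CF^\lam)_{\lam>0}$ of invariant $\fm$-primary ideals, with $\CF^\lam=R$ for $\lam\le0$, whose order function $\chi(f)=\max\{\lam\mid f\in\CF^\lam\}$ satisfies
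\[
\lam_{\max}(\chi):=\sup\{\chi(f)/\deg f\mid 0\ne f\in\fm\text{ homogeneous}\}<\infty .
\]
We identify the filtration with $\chi$ and write $\CF^\lam_\chi$ for its ideals. Inequalities between such functions are tested on homogeneous elements. Every $v\in\Val$ is a filtration, by the Izumi inequality \cite{Li18}.

Set $\Sigma_m(\chi)=\int_0^\infty\dim(\CF_\chi^\lam\cap R_{<m})\,d\lam$. Any basis $\{e\}$ of $R_{<m}$ has $\sum_e\chi(e)\le\Sigma_m(\chi)$, with equality if the basis is adapted to $\chi$. Recall that two filtrations of a finite dimensional space have a common adapted basis. The usual invariants (see \cite[\S3.1]{XZ21} for $S$) are
\[
S(\chi)=\lim_{m\to\infty}\frac{\Sigma_m(\chi)}{\Sigma_m(\wt_{\xi_0})},\qquad
\lct(\chi)=\sup_m m\lct(\CF_\chi^m)=\lim_{m\to\infty} m\lct(\CF_\chi^m),
\]
and $\BJ=\lam_{\max}-S$. Here $\Sigma_m(\wt_{\xi_0})\sim\frac n{n+1}Vm^{n+1}$, so $S(\lfloor\chi\rfloor)=S(\chi)$. If $v\in\Val$ and $v\ge\chi$, then $S(\chi)\le S(v)$ and $\lct(\chi)\le A(v)$.

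For $\xi\in N_\IR$, the twist $\chi_\xi$ equals $\chi+\la\alpha,\xi\ra$ on $R_\alpha$. We define $S$, $\lam_{\max}$ and $\BJ$ for all twists, computing $\Sigma_m$ from an adapted basis. Then $S(\chi_\xi)=S(\chi)+S(\xi)$, where $S(\xi)$ is linear in $\xi$, and $\BJ$ is unchanged by twisting along $\IR\xi_0$. Hence the reduced norm
\[
\BJ_\IT(\chi)=\inf_\xi\BJ(\chi_\xi)
\]
is the same whether $\xi$ runs over the Reeb cone or over $N_\IR$. If $v\in\Val$ is quasi-monomial and $v_\xi$ is centered at $x$, then $A(v_\xi)=A(v)+A(\xi)$ \cite[\S2.2]{LW24}.

The next lemma is a quantitative form of strict monotonicity; compare \cite[Lemma 2.4]{Wan25}. Put $\kappa=2^{n+1}$.

\begin{lem}\label{lem:mono}
Let $u,v\in\Val$.
\begin{enumerate}
\item If $u\le v$, then $v-u\le\kappa\,(S(v)-S(u))\deg$.
\item If a filtration $\chi$ satisfies $\chi\le u$, $\chi\le v$ and $S(\chi)=S(v)$, then $v\le u$.
\end{enumerate}
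\end{lem}

\begin{proof}
Let $\chi$ be any filtration with $\chi\le u$ and $\chi\le v$, and choose $L\ge0$ with $u-v\le L\deg$. Take a homogeneous $0\ne f\in\fm$ and write $v(f)-u(f)=\tau\deg f$. For $0<\vep<1$ put $\ell=\lfloor(1-\vep)m/\deg f\rfloor$ and $W=f^\ell R_{<\vep m}\seq R_{<m}$. On homogeneous elements of $W$,
\[
v-\chi\ \ge\ v-u\ \ge\ \ell\tau\deg f-L\vep m .
\]
Sum $v-\chi\ge0$ over a homogeneous basis of $R_{<m}$ adapted to both $\chi$ and $W$, and let $m\to\infty$. We get
\[
S(v)-S(\chi)\ge\tfrac{n+1}{n}\,\vep^n\big((1-\vep)\tau-L\vep\big).
\]
For (1), take $\chi=u$, $L=0$ and $\vep=\frac12$. In (2) the left side is zero, so letting $\vep\to0$ gives $\tau\le0$.
\end{proof}

Applying (1) to $u\le\lam_{\max}(u)\wt_{\xi_0}$, we find that every $u\in\Val$ satisfies
\begin{equation}\label{eq:J}
0\le\lam_{\max}(u)\deg-u\le\kappa\,\BJ(u)\deg .
\end{equation}

\subsection{Test configurations}
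By the Rees construction \cite[\S2]{LWX21}, a $\IT$-equivariant \emph{normal test configuration} is a normal variety
\[
\CX=\Spec\CR\to\IA^1_t,\qquad \CR=\bigoplus_{\lam\in\IZ}\CF^\lam t^{-\lam}\seq R[t^{\pm1}].
\]
It carries the closure $\D_\CX$ of $\D\times\mathbb G_m$, and the vector field $\eta$ of weight $\lam$ on $\CF^\lam t^{-\lam}$. The algebra $\CR$ is generated by $t$ and finitely many $f_jt^{-\lam_j}$ with $f_j\in\fm$ homogeneous. Adding a large integral Reeb vector to $\eta$ leaves $\CX$ unchanged and makes all $\lam_j$ positive. So we may assume, as in \cite{Wan25}, that the $\CF^\lam$ form a filtration $\chi$ in the above sense.

We call $\CX$ \emph{special} if $(\CX,\D_\CX+\CX_0)$ is plt, and a \emph{product} if $\chi=\wt_\xi$ with $\xi\in N$. In \cite{Wan25}, $K_\CX+\D_\CX$ is always assumed to be $\IQ$-Cartier. We assume this only when speaking of the Futaki invariant.

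Let $E$ be a $\IT\times\mathbb G_m$-invariant prime divisor over $\CX$ with center in $\CX_0$. Put $b_E=\ord_E(t)$ and $v_E=b_E^{-1}\ord_E|_{k(X)}$. By \cite[\S4]{BHJ17}, $b_E^{-1}\ord_E$ is the Gauss extension of $v_E$, the map $E\mapsto v_E$ is a bijection onto the $\IQ$-valued divisorial $u\in\Val$ with $u\ge\chi$, and $A_{X\times\IA^1,\D\times\IA^1}(E)=b_E(A(v_E)+1)$. Let $\rho:\CX\to X\times\IA^1$ be the natural morphism. It follows that if
\begin{equation}\label{eq:a}
K_\CX+\D_\CX=\rho^*(K_{X\times\IA^1}+\D\times\IA^1)+a\CX_0
\end{equation}
for some $a\in\IQ$, then
\begin{equation}\label{eq:disc}
A_{\CX,\D_\CX+\CX_0}(E)=b_E\,(A(v_E)-a).
\end{equation}

Let $v_j$ be the valuations attached to the components of $\CX_0$. Normality of $\CR$ gives
\begin{equation}\label{eq:min}
\chi=\lfloor\min_jv_j\rfloor .
\end{equation}
The normalization of $\CR[t^{1/b}]$ contains $ft^{-\lam/b}$ if and only if $f^bt^{-\lam}\in\CR$. Thus the normalized base change of degree $b$ has filtration $\lfloor b\min_jv_j\rfloor$.

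\section{Polystability}\label{sec:poly}

\subsection{The stability conditions}
For a filtration $\chi$ and for $v\in\Val$, put
\[
\BD(\chi)=\lct(\chi)-S(\chi),\qquad\beta(v)=A(v)-S(v).
\]
The Ding invariant $\BD(\CX)$ of a test configuration is that of its filtration. The condition $\delta_\IT:=\inf_{\Val}A/S\ge1$ means that $\beta\ge0$ on $\Val$. In that case the linear function $A(\xi)-S(\xi)$ is nonnegative on the Reeb cone and vanishes at the interior point $\xi_0$. It is therefore zero, and twisting does not change $\beta$.

\begin{defi}
Assume $\delta_\IT\ge1$. The cone is \emph{Ding-polystable} for special (resp.\ normal) test configurations if every such test configuration with $\BD=0$ has filtration $\lfloor\wt_\xi\rfloor$ for some $\xi\in N_\IQ$. Equivalently, some normalized base change of it is a product.
\end{defi}

\begin{rmk}\label{rmk:base}
If $\CX_0$ is reduced, then $\chi=\min_jv_j$, so $\chi(f^\ell)=\ell\chi(f)$. In this case $\chi=\lfloor\wt_\xi\rfloor$ forces $\chi=\wt_\xi$ and $\xi\in N$, so $\CX$ itself is a product. This applies to all special test configurations. In general one cannot ask for more than the definition does. For $X=\IA^1_z$, the filtration $\lfloor\frac12\ord_z\rfloor$ has $\lct=S=\frac12$, and its test configuration is the singular normal Gorenstein surface $\{ty=z^2\}$.
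\end{rmk}

\subsection{Test configurations with vanishing Ding invariant}

\begin{thm}\label{thm:rigid}
Assume $\delta_\IT\ge1$, and let $\CX$ be a normal test configuration. Then $\BD(\CX)\ge0$. If $\BD(\CX)=0$, then some normalized base change of $\CX$ is special and has vanishing Ding invariant.
\end{thm}

\begin{proof}
By finite generation there is $p$ with $\CF^{p\ell}=(\CF^p)^\ell$ for all $\ell\ge1$. Let $v$ be an invariant divisorial valuation computing $\lct(\CF^p)$, scaled so that $v(\CF^p)=p$. It is $\IQ$-valued, and $A(v)=\lct(\chi)$. Also $v\ge\chi$, because $f\in\CF^\ell$ implies $f^p\in(\CF^p)^\ell$. Therefore
\[
\BD(\CX)=\beta(v)+\big(S(v)-S(\chi)\big)\ge0 .
\]

Suppose that both terms vanish. Lemma \ref{lem:mono}(2) gives $v\le v_j$ for every $j$. Then $\lfloor\min v_j\rfloor\le v\le\min v_j$ by \eqref{eq:min}, and evaluating on powers shows that $v=\min v_j$. A normalized base change multiplies $v$ by an integer and preserves $\lct(v)=A(v)=S(v)$. So we may assume that $v$ is $\IZ$-valued and $\chi=v$.

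Now $\CX_0=\Spec\gr_vR$ is integral. Hence \eqref{eq:a} holds for some $a$, and \eqref{eq:disc} for $E=\CX_0$ shows that $a=A(v)$. Any other invariant divisor $E$ centered in $\CX_0$ has $v_E\ge v$ and $v_E\ne v$. By Lemma \ref{lem:mono}(1),
\[
A(v_E)\ge S(v_E)>S(v)=a ,
\]
so $E$ has positive log discrepancy by \eqref{eq:disc}. Away from $\CX_0$ the pair is klt. Checking on an equivariant log resolution, we see that $(\CX,\D_\CX+\CX_0)$ is plt.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(1)]
If $\BD(\CX)=0$, the base change in Theorem \ref{thm:rigid} is a product by hypothesis.
\end{proof}

\section{Relations between the Futaki and Ding invariants}\label{sec:fut}

Let $\CX$ be a normal test configuration with $K_\CX+\D_\CX$ $\IQ$-Cartier. Its generalized Futaki invariant \cite{LWX21,Wan25} is the logarithmic derivative
\[
\Fut(\CX)=\frac{D_\zeta\vol_{\CX_0}(\xi_0)}{\vol_{\CX_0}(\xi_0)},\qquad\zeta=\tfrac1n\big(\eta-A(\eta)\xi_0\big).
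\]
Here $rA(\eta)$ is the $\eta$-weight of an equivariant nowhere vanishing section of $r(K_{\CX/\IA^1}+\D_\CX)$. A cone with $\delta_\IT\ge1$ is \emph{K-polystable} for a class of test configurations if the only members with $\Fut=0$ are products. The following is the cone version of Berman's inequality \cite{Ber16}; see also \cite{LW24}.

\begin{lem}\label{lem:fut}
We have $\Fut(\CX)\ge\BD(\CX)$. Equality holds if $\CX$ is special, and it fails if $\CX_0$ is not reduced.
\end{lem}

\begin{proof}
The units of $R[t^{\pm1}]$ are monomials in $t$. So the section above is $t^{-rA(\eta)}$ times the pullback of a generator of $r(K_X+\D)$, and \eqref{eq:a} holds with $a=A(\eta)$.

Let $\mu$ be the Duistermaat--Heckman measure of $\CX_0$ on $M_\IR\times\IR$, that is, the limit of the rescaled weight counting measures. It is homogeneous of degree $n$, so $\vol_{\CX_0}(\xi)=n!\,\mu\{\xi<1\}=\int e^{-\xi}d\mu$, and
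\[
D_\theta\vol_{\CX_0}(\xi_0)=-\int\theta e^{-\xi_0}d\mu=-(n+1)!\int_{\xi_0<1}\theta\,d\mu
\]
for every direction $\theta$. The quotient of the values for $\theta=\eta$ and $\theta=\xi_0$ is $S(\chi)$ by definition, and $D_{\xi_0}\vol=-n\vol$. Hence
\[
\Fut(\CX)=a-S(\chi).
\]

For a component $E$ of $\CX_0$, the left side of \eqref{eq:disc} is $1-b_E$. Thus
\[
a=A(v_E)+1-b_E^{-1}\ge\lct(\chi)+1-b_E^{-1}.
\]
This gives the inequality, and shows that it is strict unless $\CX_0$ is reduced. If $\CX$ is special, apply \eqref{eq:disc} to the valuation $v$ chosen at the start of the proof of Theorem \ref{thm:rigid}. It gives $\lct(\chi)=A(v)\ge a$.
\end{proof}

Adding $\xi\in N$ to $\eta$ changes $\Fut$ by $A(\xi)-S(\xi)$. This is zero when $\delta_\IT\ge1$, so our normalization of $\eta$ is harmless.

\begin{proof}[Proof of Theorem \ref{thm:A}(2)]
Suppose $\Fut(\CX)=0$. By Theorem \ref{thm:rigid} and Lemma \ref{lem:fut}, $\BD(\CX)=0$ and $\CX_0$ is reduced. So $\CX$ is a product by part (1) and Remark \ref{rmk:base}.
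\end{proof}

\section{Reduced uniform stability}\label{sec:unif}

The cone is \emph{reduced uniformly Ding-stable} for a class of filtrations or test configurations if there is $\gamma>0$ such that $\BD\ge\gamma\BJ_\IT$ on that class. Reduced uniform K-stability is the same condition with $\Fut$ in place of $\BD$.

\subsection{Approximation by log canonical places}
Let $\fd$ be a formal product of nonzero ideals with exponents in $\IQ_{\ge0}$. Its multiplier ideal is
\[
\CJ(\fd)=\{g\in R\mid u(g)>u(\fd)-A(u)\text{ for all divisorial $u$ centered on }X\}.
\]
By \eqref{eq:A}, the weak inequality then holds for every valuation centered on $X$. Takagi's subadditivity theorem \cite{Tak13} gives a homogeneous $h\ne0$ such that $h\,\CJ(\fa^{s+s'})\seq\CJ(\fa^s)\CJ(\fa^{s'})$ for all $\fa$ and all $s,s'>0$. (Take $h\in\mathrm{Jac}_X\cdot\CO_X(-r\D)$, where $r(K_X+\D)$ is Cartier.) For a filtration $\chi$, let $\fj_m(\chi)=\CJ((\CF^p_\chi)^{m/p})$ with $p$ sufficiently divisible. This invariant ideal satisfies
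\begin{equation}\label{eq:sub}
\CF_\chi^m\seq\fj_m(\chi),\qquad h^\ell\CF_\chi^{m\ell}\seq h^\ell\,\fj_{m\ell}(\chi)\seq\fj_m(\chi)^\ell\quad(\ell\ge1).
\end{equation}

\begin{lem}\label{lem:approx}
For every filtration $\chi$ and $\vep>0$, there is a divisorial $w\in\Val$ with $w\ge\chi$ and $A(w)=\lct(\chi)+\vep$ which computes the log canonical threshold of an $\fm$-primary ideal.
\end{lem}

\begin{proof}
Put $L=\lct(\chi)$ and let $m>L$. A divisorial $u$ computing $\lct(\CF^p_\chi)\le L/p$, for $p$ sufficiently divisible, has $u(\fj_m)>(m/L-1)A(u)$. So $\fj_m$ is $\fm$-primary, and an invariant divisorial $w$ computing its threshold has $w(\fj_m)\ge(m/L-1)A(w)$. Scale $w$ so that $A(w)=L+\vep$. Since $w(h)\le A(w)/\lct(h)$, we get from \eqref{eq:sub} that
\[
\frac{w(\CF_\chi^{m\ell})}{m\ell}\ge\frac{w(\fj_m)-w(h)}m\ge\Big(\frac1L-\frac{1+\lct(h)^{-1}}m\Big)(L+\vep)
\]
for all $\ell$. For large $m$ the right side is at least $1$. Applying this to high powers of $f\in R$ gives $w(f)\ge\chi(f)$.
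\end{proof}

In particular, $\delta_\IT\ge1$ if and only if $\BD\ge0$ on all filtrations. The next lemma is standard (compare \cite[\S3]{Xu20}), and it is our only use of the MMP.

\begin{lem}\label{lem:mmp}
Let $w$ be a divisorial valuation computing the log canonical threshold of an $\fm$-primary ideal, and let $r(K_X+\D)$ be Cartier.
\begin{enumerate}
\item After rescaling $w$, we have $\CF_w^\ell=(\CF_w^1)^\ell$ for all integers $\ell\ge1$.
\item There is an integer $q=q(n,r)>0$ such that $(X,\D+\fb^{1/q})$ is lc for $\fb=\CF_w^{qA(w)}$.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite[Corollary 1.4.3]{BCHM10} (see \cite{Blu21}), the divisor $E$ of $w$ appears on a normal projective birational model $\pi:Y\to X$ with no other exceptional divisor and with $-E$ ample. This gives (1).

The pair $(Y,B=\pi_*^{-1}\D+E)$ is lc, $-(K_Y+B)$ is ample, and $Y$ is of Fano type over $X$. Under these conditions \cite[Theorem 1.8]{Bir19} provides a multiple $q=q(n,r)$ of $r$ and $B^+\ge B$ such that, over a neighborhood of $x$, the pair $(Y,B^+)$ is lc and $q(K_Y+B^+)\sim0$. Near $x$ we can write $\pi_*B^+=\D+\frac1q\dv(g)$ with $g\in R$. This pair is lc with $E$ as an lc place. So $g\in\fb$, and (2) follows.
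\end{proof}

\subsection{Linearity of the $S$-invariant}
We use the summation formula (Lemma \ref{lem:sum}): for nonzero ideals $\fa_j$ and rational $\tau>0$,
\begin{equation}\label{eq:sum}
\CJ\big((\fa_1+\dots+\fa_l)^\tau\big)\seq\sum_{\tau_1+\dots+\tau_l=\tau}\CJ(\fa_1^{\tau_1}\cdots\fa_l^{\tau_l}),\qquad\tau_j\in\IQ_{\ge0}.
\end{equation}
The next theorem makes no stability assumption.

\begin{thm}\label{thm:linear}
Let $v\in\Val$. Suppose that for every homogeneous $f\ne0$ there are rational $c,s>0$ and an invariant $\fm$-primary ideal $\fb$ such that
\begin{equation}\label{eq:star}
A(u)\ge c\,u(f)+s\,u(\fb)\ \text{ for all $u$ centered on $X$, with equality for }u=v .
\end{equation}
Then $v$ lies in a relatively open quasi-monomial cone $\sigma\seq\Val$ on which $A$ and $S$ are linear, and whose elements compute the log canonical threshold of an $\fm$-primary ideal.
\end{thm}

\begin{proof}
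\emph{Step 1. We find $\sigma$ and a finite set $F\seq R\setminus0$ such that $w\mapsto w(g)$ is linear on $\sigma$ for each $g\in F$, and such that for $w\in\sigma$ and $u$ centered on $X$,}
\begin{equation}\label{eq:isol}
u\ge w\text{ on }F\ \text{ and }\ A(u)\le A(w)\quad\Longrightarrow\quad u=w .
\end{equation}

Let $s_0,\fb_0$ be given by \eqref{eq:star} for $f=1$, and let $(Y,E)$ be a log resolution of $(X,\D)$ and $\fb_0$. By \eqref{eq:A}, every $u$ with $A(u)=s_0u(\fb_0)$ lies in $\QM(Y,E)$. A point of $\QM(Y,E)$ is determined by its values on the ideal sheaves of the strata. Since $Y$ is the blowup of an ideal, every nonzero ideal sheaf $\CI$ on $Y$ satisfies
\begin{equation}\label{eq:pq}
\CI\cdot\fq\CO_Y=\fp\CO_Y\quad\text{for some nonzero ideals }\fp,\fq\seq R ,
\end{equation}
so that $u(\CI)=u(\fp)-u(\fq)$. We take $(Y,E)$ equivariant, which makes all points of $\QM(Y,E)$ invariant. They are then separated by a finite set $F_0$ of homogeneous elements, namely the homogeneous components of generators of these ideals $\fp,\fq$.

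Let $c,s,\fb$ be given by \eqref{eq:star} for $f=\prod_{g\in F_0}g$. Let $F$ consist of $F_0$ and homogeneous generators of $\fb_0$ and $\fb$. Take an equivariant log resolution of $(X,\D)$, $\fb_0$, $\fb$ and all elements of $F$. Then $v$ is monomial on it; let $\sigma$ be the relatively open cone containing $v$. Both sides of our two instances of \eqref{eq:star} are linear on $\sigma$, and they agree at the interior point $v$. So both instances are equalities on all of $\sigma$. In particular, every $w\in\sigma$ computes $\lct(\fb_0)$.

For $u$ and $w$ as in \eqref{eq:isol}, we obtain
\begin{align*}
A(w)&\ge A(u)\ge s_0u(\fb_0)\ge s_0w(\fb_0)=A(w),\\
A(w)&\ge A(u)\ge c\,u(f)+s\,u(\fb)\ge c\,w(f)+s\,w(\fb)=A(w).
\end{align*}
The first line puts $u$ and $w$ in $\QM(Y,E)$. The second gives $u(f)=w(f)$, hence $u=w$ on $F_0$. So $u=w$.

\smallskip
\emph{Step 2. If $w_1,w_2\in\sigma$ have integral weights and $w$ is their sum in $\sigma$, then $S(w)=S(w_1)+S(w_2)$.}

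Choose a homogeneous basis $\{e\}$ of $R$ adapted to both $w_1$ and $w_2$, and define
\[
\psi\Big(\sum a_ee\Big)=\min_{a_e\ne0}\big(w_1(e)+w_2(e)\big)\qquad(a_e\in k).
\]
A monomial valuation is a minimum of linear functions of its weights, so $w(e)\ge w_1(e)+w_2(e)$. Therefore
\begin{equation}\label{eq:psi}
w_1(g)+w_2(g)\le\psi(g)\le w(g)\qquad(g\in R),
\end{equation}
with equalities for $g\in F$. It suffices to show that $\psi=w$, for then $\Sigma_m(w)=\Sigma_m(w_1)+\Sigma_m(w_2)$.

Fix $g\ne0$, and choose $m$ with $F\cup\{g\}\seq R_{<m}$. Let $e_1,\dots,e_l$ be the nonconstant basis vectors in $R_{<m}$, and let $p$ be a common multiple of the positive integers $\lam_j=\psi(e_j)$. Put
\[
\fc=(e_1^{p/\lam_1},\dots,e_l^{p/\lam_l}),\qquad\tau=\psi(g)+A(w).
\]
By \eqref{eq:sum}, $\CJ(\fc^{\tau/p})$ lies in the sum of the ideals $\CJ(\prod e_j^{s_j})$ with $\sum s_j\lam_j=\tau$. An element $g'$ of such an ideal has $w_i(g')>\sum_js_jw_i(e_j)-A(w_i)$ for $i=1,2$. Adding the two inequalities and using \eqref{eq:psi}, we get $\psi(g')>\tau-A(w)=\psi(g)$. This condition is preserved by sums, so $g\notin\CJ(\fc^{\tau/p})$.

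Hence some divisorial $u$ satisfies $u(g)+A(u)\le\frac\tau pu(\fc)$. As $A(u)>0$, we may scale $u$ so that $u(\fc)=p$. Then $u(e_j)\ge\lam_j$ for all $j$, so
\[
u\ge\psi\ \text{ on }R_{<m},\qquad u(g)+A(u)\le\psi(g)+A(w).
\]
It follows that $u\ge w$ on $F$ and $A(u)\le A(w)$. By \eqref{eq:isol}, $u=w$. The last displayed inequality now reads $w(g)\le\psi(g)$, as required.

\smallskip
By Step 2 and homogeneity, $S$ agrees with a linear function on the rational points of $\sigma$. It is also continuous on $\sigma$, because $(1-\vep)w\le w'\le(1+\vep)w$ for all $w'\in\sigma$ close to $w$. So it is linear.
\end{proof}

\subsection{Polystability implies reduced uniform stability}
We take generic limits in the form used in \cite{dFM09}. Fix a nonprincipal ultrafilter on $\IN$; the expressions ``almost all $i$'' and $\lim_i$ refer to it. The ultrapower $\IK$ of $k$ is an algebraically closed field. An element $f$ of $R_\IK=R\otimes\IK$ is a sequence $f_i\in R$ of bounded degree, taken up to equality for almost all $i$.

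Finitely many data on $X_\IK$ are defined over a finitely generated $k$-algebra $B\seq\IK$. This inclusion is given by a sequence of $k$-points of $\Spec B$, and every nonempty open set contains almost all of them. Specializing at these points, we get the following facts.
\begin{enumerate}
\item[(a)] A log resolution over $\IK$ specializes, for almost all $i$, to one with the same discrepancies and multiplicities. So thresholds, and the properties of being klt or lc, are the same over $\IK$ and for almost all $i$.
\item[(b)] Let $\fb\seq R_\IK$ be an invariant $\fm$-primary ideal with specializations $\fb_i$. For almost all $i$, we have $\dim(\fb_i^\ell)_\alpha=\dim_\IK(\fb^\ell)_\alpha$ for all $\ell$ and $\alpha$ at once. This is generic flatness for the finitely generated algebra $\bigoplus\fb^\ell/\fb^{\ell+1}$.
\item[(c)] Invariant $\fm$-primary ideals $\fb_i$ that contain a fixed $R_{\ge m}$ are generated in bounded degree. Hence they are the specializations of an ideal $\fb$ as in (b).
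\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:B}]
It is enough to find $0<\gamma\le1$ with $\beta\ge\gamma\BJ_\IT$ on divisorial valuations in $\Val$. Indeed, for $\chi$ and $w$ as in Lemma \ref{lem:approx} we have $\BJ(\chi_\xi)\le\BJ(w_\xi)+S(w)-S(\chi)$ for all $\xi$, and therefore
\[
\BD(\chi)+\vep=\beta(w)+S(w)-S(\chi)\ge\gamma\big(\BJ_\IT(w)+S(w)-S(\chi)\big)\ge\gamma\BJ_\IT(\chi).
\]

Suppose that there is no such $\gamma$. After scaling, we find divisorial $u_i\in\Val$ with $\BJ_\IT(u_i)=1$ and $\beta(u_i)\le1/i$. Twist $u_i$ so that $\BJ(u_i)\le2$, and then twist along $\IR\xi_0$ so that $\lam_{\max}(u_i)=C:=2\kappa+1$. This changes neither $\beta$ nor $\BJ_\IT$. By \eqref{eq:J},
\[
\deg\le u_i\le C\deg,\qquad A(u_i)=S(u_i)+\beta(u_i)\le C+1 .
\]
The formula $v(f)=\lim_iu_i(f_i)$ defines an invariant valuation on $R_\IK$, trivial on $\IK$, with $\deg\le v\le C\deg$. For every nonzero ideal, $v(\fb)=\lim_iu_i(\fb_i)$. Put $a=\lim_iA(u_i)=\lim_iS(u_i)$.

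\smallskip
\emph{Step 1. $A(v)\le a\le S(v)$.}

Let $(Y,E)$ be a log resolution over $\IK$. By \eqref{eq:pq}, $v(E_j)=\lim_iu_i(E_{j,i})$. So $\sum_jv(E_j)A(E_j)\le a$ by (a) and \eqref{eq:A}. Taking the supremum gives $A(v)\le a$.

Fix an integer $m$ with $m':=m-C-1>0$. The ideals $\fb_i=\fj_m(u_i)$ contain $R_{\ge m}$ and satisfy $u_i(\fb_i)\ge m'$. By (c), they come from an ideal $\fb$ with $v(\fb)\ge m'$. The space $\CF_{u_i}^{m\ell}\cap R_{<p}$ vanishes unless $\ell\le Cp/m$. So by \eqref{eq:sub}, multiplication by $h^\ell$ embeds it in $\fb_i^\ell\cap R_{<p'}$, where $p'=(1+C\deg h/m)p$. By (b), for almost all $i$,
\[
\dim(\CF_{u_i}^{m\ell}\cap R_{<p})\le\dim_\IK(\CF_v^{m'\ell}\cap R_{\IK,<p'})\qquad\text{for all }\ell\ge1\text{ and }p>0 .
\]
Summing over $\ell$ gives $\Sigma_p(u_i)/m-\dim R_{<p}\le\Sigma_{p'}(v)/m'$. Letting $p\to\infty$, we get
\[
S(u_i)\le\frac m{m'}\Big(1+\frac{C\deg h}m\Big)^{n+1}S(v).
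\]
Now take $\lim_i$, and then let $m\to\infty$.

\smallskip
\emph{Step 2. $v$ satisfies the hypothesis of Theorem \ref{thm:linear} on $X_\IK$.}

Let $0\ne f\in R_\IK$ be homogeneous. Choose a rational $c>0$ such that $c\kappa\deg f\le\frac12$ and $(X_\IK,\D_\IK+c\dv f)$ is klt. For almost all $i$ the invariant pair $(X,\D+c\dv f_i)$ is klt, with log discrepancy $A_i(u)=A(u)-c\,u(f_i)$. Apply Lemma \ref{lem:approx} to this pair and the filtration $u_i$. We get $w_i\ge u_i$ with $A_i(w_i)\le A_i(u_i)+1/i$.

Put $\theta_i=S(w_i)-S(u_i)$. Lemma \ref{lem:mono}(1) gives $0\le w_i-u_i\le\kappa\theta_i\deg$. Since $\beta(w_i)\ge0$ and $\beta(u_i)\le1/i$,
\[
\theta_i-\tfrac1i\le A(w_i)-A(u_i)\le c\,\big(w_i(f_i)-u_i(f_i)\big)+\tfrac1i\le\tfrac12\theta_i+\tfrac1i .
\]
Hence $\theta_i\le4/i$. So the $w_i$ also have limit $v$, and $\lim_iA(w_i)=a$.

By Lemma \ref{lem:mmp}(2), there is $q$ independent of $i$ such that $(X,\D+c\dv f_i+\fb_i^{1/q})$ is lc, where now $\fb_i=\CF_{w_i}^{qA_i(w_i)}\supseteq R_{\ge q(C+2)}$. By (c) and (a), the $\fb_i$ come from an ideal $\fb$ for which $(X_\IK,\D_\IK+c\dv f+\fb^{1/q})$ is lc. This is the inequality in \eqref{eq:star}, with $s=1/q$. It is an equality for $v$, because
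\[
c\,v(f)+\tfrac1qv(\fb)\ge\lim_i\big(c\,w_i(f_i)+A_i(w_i)\big)=a\ge A(v).
\]

\smallskip
\emph{Step 3. $v$ is toric.}

Let $\sigma$ be the cone of Theorem \ref{thm:linear}. The function $\beta$ is linear on $\sigma$, and $\beta(v)\le0$ by Step 1. So $v$ is a limit of rational points $w\in\sigma$ with $\beta(w)\le0$. Being constant on each $R_{\IK,\alpha}\setminus0$ passes to limits, so it suffices to show that each such $w$ is toric.

By Lemma \ref{lem:mmp}(1), we may rescale $w$ so that $\CF_w^\ell=\fa^\ell$ for an invariant ideal $\fa$. Fix an $i$ for which (a) and (b) hold for $\fa$. The normalization of $R[t,\fa_it^{-1}]$ defines a normal test configuration over $k$. Its filtration $\chi$ consists of the integral closures of the $\fa_i^\ell$. By Theorem \ref{thm:rigid}, (a) and (b),
\[
S(\chi)\le\lct(\chi)=\lct(\fa_i)=\lct(\fa)\le A(w)\le S(w)\le S(\chi).
\]
So $\BD(\chi)=0$, and Theorem \ref{thm:A}(1) gives $\chi=\lfloor\wt_{\xi'}\rfloor$ for some $\xi'$. By (b), $(\fa^\ell)_\alpha=0$ whenever $\la\alpha,\xi'\ra<\ell$. Thus $\lfloor w\rfloor\le\wt_{\xi'}$, and taking powers gives $w\le\wt_{\xi'}$. Since $S(w)=S(\chi)=S(\wt_{\xi'})$, Lemma \ref{lem:mono}(1) shows that $w=\wt_{\xi'}$.

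\smallskip
\emph{Step 4. The contradiction.}

Write $v=\wt_\xi$, and fix $0<\vep<(2\kappa C)^{-1}$. For almost all $i$, we have $u_i\ge(1-\vep)\wt_\xi$ on a finite set of homogeneous generators of $R$, and hence on $R$. By Step 1 we may also assume $S(u_i)\le(1+\vep)S(\wt_\xi)$. As $S(\wt_\xi)\le C$, Lemma \ref{lem:mono}(1) yields
\[
0\le u_i-(1-\vep)\wt_\xi\le2\vep\kappa C\deg .
\]
The middle term is a twist of $u_i$. Therefore $1=\BJ_\IT(u_i)\le2\vep\kappa C<1$, which is absurd.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
By Lemma \ref{lem:fut}, $\Fut=\BD$ on special test configurations. So the four polystability conditions agree by Theorem \ref{thm:A}. By Theorem \ref{thm:B} they imply reduced uniform Ding-stability for filtrations. By Lemma \ref{lem:fut} this implies the other four uniform conditions, and each of those implies reduced uniform Ding-stability for special test configurations.

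Assume this last condition, and take a special test configuration with $\BD=0$. Its filtration is a valuation $v$ with $\BJ_\IT(v)=0$. Applying \eqref{eq:J} to the twists of $v$ shows that $v$ is constant on each $R_\alpha\setminus0$. So $v$ is toric, and the test configuration is a product.
\end{proof}

\appendix

\section{The summation formula}

The summation formula goes back to Musta\c t\u a \cite{Mus02} and Takagi \cite{Tak06}. Jow and Miller \cite{JoM08} state the form we need for $\D=0$. Their argument works for pairs, and we recall it.

\begin{lem}\label{lem:sum}
The inclusion \eqref{eq:sum} holds on $(X,\D)$.
\end{lem}

\begin{proof}
By induction it suffices to show that $\CJ((\fa+\fb)^\tau\fd)\seq\sum_s\CJ(\fa^s\fb^{\tau-s}\fd)$ for any formal product $\fd$, where $s$ runs over $[0,\tau]\cap\IQ$. Take a log resolution $\pi:Y\to X$ on which $\fa+\fb$, $\fa$, $\fb$, $\fd$ define divisors $H$, $H+P$, $H+Q$, $D$. Then $P$ and $Q$ are effective and disjoint. Put $G=K_Y-\pi^*(K_X+\D)-\tau H-D$ and
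\[
\CI=\CO_Y(\lceil G\rceil),\qquad\CI_s=\CO_Y(\lceil G-sP-(\tau-s)Q\rceil).
\]
The global sections of these sheaves are the multiplier ideals in question. Choose rational numbers $0=s_0<\dots<s_l=\tau$ such that $\CI_s$ is a fixed sheaf $\CI'_j$ for $s_{j-1}<s<s_j$. Then $\CI_{s_j}\seq\CI'_j\cap\CI'_{j+1}$. The maps $g\mapsto(g,-g)$ and the sum map give a complex
\[
0\to\bigoplus_{j=1}^{l-1}\CI_{s_j}\to\bigoplus_{j=1}^l\CI'_j\to\CI\to0 .
\]
Away from $Q$ we have $\CI=\CI'_1\supseteq\dots\supseteq\CI'_l$ and $\CI_{s_j}=\CI'_{j+1}$, so the complex is exact there. By symmetry it is exact away from $P$, hence everywhere. Kawamata--Viehweg vanishing gives $H^1(Y,\CI_{s_j})=0$, so the last map is surjective on global sections.
\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[Ber16]{Ber16} R. Berman, \emph{K-polystability of $\IQ$-Fano varieties admitting K\"ahler--Einstein metrics}, Invent. Math. 203 (2016).

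\bibitem[Bir19]{Bir19} C. Birkar, \emph{Anti-pluricanonical systems on Fano varieties}, Ann. of Math. 190 (2019).

\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[Blu18]{Blu18} H. Blum, \emph{Existence of valuations with smallest normalized volume}, Compos. Math. 154 (2018).

\bibitem[Blu21]{Blu21} H. Blum, \emph{On divisors computing MLD's and LCT's}, Bull. Korean Math. Soc. 58 (2021).

\bibitem[BJ20]{BJ20} H. Blum and M. Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. 365 (2020).

\bibitem[BLQ24]{BLQ24} H. Blum, Y. Liu and L. Qi, \emph{Convexity of multiplicities of filtrations on local rings}, Compos. Math. 160 (2024).

\bibitem[BLX22]{BLX22} H. Blum, Y. Liu and C. Xu, \emph{Openness of K-semistability for Fano varieties}, Duke Math. J. 171 (2022).

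\bibitem[BHJ17]{BHJ17} S. Boucksom, T. Hisamoto and M. Jonsson, \emph{Uniform K-stability, Duistermaat--Heckman measures and singularities of pairs}, Ann. Inst. Fourier 67 (2017).

\bibitem[Che25]{Che25} Z. Chen, \emph{Finite generation of higher rank quasi-monomial valuations via the extended Rees algebra}, arXiv:2510.10737.

\bibitem[dFM09]{dFM09} T. de Fernex and M. Musta\c t\u a, \emph{Limits of log canonical thresholds}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).

\bibitem[ELS03]{ELS03} L. Ein, R. Lazarsfeld and K. Smith, \emph{Uniform approximation of Abhyankar valuation ideals in smooth function fields}, Amer. J. Math. 125 (2003).

\bibitem[JM12]{JM12} M. Jonsson and M. Musta\c t\u a, \emph{Valuations and asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier 62 (2012).

\bibitem[JoM08]{JoM08} S.-Y. Jow and E. Miller, \emph{Multiplier ideals of sums via cellular resolutions}, Math. Res. Lett. 15 (2008).

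\bibitem[Kim26]{Kim26} D. Kim, \emph{On the existence of minimizer on a log Fano cone singularity}, arXiv:2608.23019.

\bibitem[Li18]{Li18} C. Li, \emph{Minimizing normalized volumes of valuations}, Math. Z. 289 (2018).

\bibitem[LWX21]{LWX21} C. Li, X. Wang and C. Xu, \emph{Algebraicity of the metric tangent cones and equivariant K-stability}, J. Amer. Math. Soc. 34 (2021).

\bibitem[LX14]{LX14} C. Li and C. Xu, \emph{Special test configuration and K-stability of Fano varieties}, Ann. of Math. 180 (2014).

\bibitem[LX18]{LX18} C. Li and C. Xu, \emph{Stability of valuations: higher rational rank}, Peking Math. J. 1 (2018).

\bibitem[LW24]{LW24} Y. Liu and Y. Wu, \emph{K-semistability of log Fano cone singularities}, arXiv:2408.05189.

\bibitem[LXZ22]{LXZ22} Y. Liu, C. Xu and Z. Zhuang, \emph{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math. 196 (2022).

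\bibitem[Mus02]{Mus02} M. Musta\c t\u a, \emph{The multiplier ideals of a sum of ideals}, Trans. Amer. Math. Soc. 354 (2002).

\bibitem[Tak06]{Tak06} S. Takagi, \emph{Formulas for multiplier ideals on singular varieties}, Amer. J. Math. 128 (2006).

\bibitem[Tak13]{Tak13} S. Takagi, \emph{A subadditivity formula for multiplier ideals associated to log pairs}, Proc. Amer. Math. Soc. 141 (2013).

\bibitem[Wan25]{Wan25} L. Wang, \emph{K-polystability and reduced uniform K-stability of log Fano cone singularities}, arXiv:2505.10828.

\bibitem[Xu20]{Xu20} C. Xu, \emph{A minimizing valuation is quasi-monomial}, Ann. of Math. 191 (2020).

\bibitem[XZ20]{XZ20} C. Xu and Z. Zhuang, \emph{On positivity of the CM line bundle on K-moduli spaces}, Ann. of Math. 192 (2020).

\bibitem[XZ21]{XZ21} C. Xu and Z. Zhuang, \emph{Uniqueness of the minimizer of the normalized volume function}, Camb. J. Math. 9 (2021).

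\bibitem[XZ25]{XZ25} C. Xu and Z. Zhuang, \emph{Stable degenerations of singularities}, J. Amer. Math. Soc. 38 (2025).

\end{thebibliography}

\end{document}
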